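\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ham}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Almost Everywhere Uniqueness of Optimal Controls for Degenerate Diffusions via Regularized Viscosity Solutions}
\author{Claude}
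\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic control problems in $\R^d$ whose noise coefficient depends on the state and may degenerate arbitrarily. The value function is then merely semiconcave, and the optimal feedback can be discontinuous. We prove that for Lebesgue almost every initial state there is exactly one optimal trajectory, that it is adapted to the driving noise, and that it is the only solution of the closed loop equation. Moreover, $\varepsilon$-optimal trajectories lie within a distance of order $\sqrt\varepsilon$ from it in probability. No ellipticity, no convexity in the state and no smallness of the horizon are required. The proof uses a regularization of the viscosity solution of the Hamilton--Jacobi--Bellman (HJB) equation as a test function along a family of displaced trajectories. As consequences, we obtain well-posedness of the degenerate Fokker--Planck equation driven by the optimal feedback, and of degenerate mean field game systems under non-strict monotonicity.
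\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 35D40, 35Q84, 49L25, 49N35, 49N80, 60H10, 93E20.

\noindent\textit{Keywords and phrases:} Degenerate diffusions, optimal synthesis, viscosity solutions, pathwise uniqueness, Fokker--Planck equation, mean field games.}

\section{Introduction}

This paper concerns uniqueness and feedback synthesis for optimally controlled diffusions. Both matters are classical when the noise is absent and when it is uniformly elliptic. We treat the cases in between, where the noise acts only in some directions or vanishes in parts of the space.

The problem is to minimize
\begin{equation}\label{cost}
J(\xi,\alpha)=\E\left[\int_0^Tf(t,X(t),\alpha(t))\dd t+g(X(T))\right]
\end{equation}
over controls $\alpha$ with values in a compact set $\Lambda$, subject to
\begin{equation}\label{state}
\mathrm dX(t)=b(t,X(t),\alpha(t))\dd t+\sigma(t,X(t))\dd W(t),\qquad X(0)=\xi\in\R^d.
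\end{equation}
Put $a=\sigma\sigma^*$ and $\Ham(t,x,p)=\max_{\alpha\in\Lambda}\{-b(t,x,\alpha)\cdot p-f(t,x,\alpha)\}$. The value function $v$ is the viscosity solution of
\begin{equation}\label{HJB}\tag{HJB}
\partial_tv+\tfrac12\Tr[aD^2v]-\Ham(t,x,Dv)=0,\qquad v(T,\cdot)=g.
\end{equation}
Formally, the optimal state and its law solve the closed loop and Fokker--Planck equations
\begin{gather}
\mathrm dX(t)=-\Ham_p(t,X(t),Dv(t,X(t)))\dd t+\sigma(t,X(t))\dd W(t),\qquad X(0)=\xi,\label{CL}\tag{CL}\\
\partial_tm-\tfrac12\textstyle\sum_{i,j}\partial_{ij}(a_{ij}m)-\dv(\Ham_p(t,x,Dv)m)=0,\qquad m(0)=m_0.\label{FP}\tag{FP}
\end{gather}
Our hypotheses are listed in Section \ref{sec:not}. The structural one is that $\Ham_p$ is Lipschitz continuous.

When $a$ degenerates, $Dv$ can jump even for smooth data, and some initial states have several optimal trajectories. The question is whether such states form a null set, and whether \eqref{CL} and \eqref{FP} are well posed away from them. To our knowledge this has been open for state dependent degenerate noise. We answer it affirmatively (Theorems \ref{th:main} and \ref{th:FP}).

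For $\sigma=0$ the answer comes from the method of characteristics. At a point where $v$ is differentiable, the gradient fixes the initial value of the adjoint variable, and the Hamiltonian ODE does the rest \cite{CS}. Uniqueness for the continuity equation in first order mean field games rests on this fact \cite{CP}. The argument breaks down in the presence of noise: the adjoint variable solves a backward SDE, and its initial value does not determine its martingale part. For uniformly elliptic $a$ one uses instead the regularity of $v$ \cite{FS} and strong solvability of SDEs with bounded drift \cite{Ver}. For general $a$, compactness methods give optimal controls in a weak or relaxed sense \cite{ENJ,HL}, but neither uniqueness nor adaptedness to $W$. Both follow when $v(t,\cdot)\in C^{1,1}$. In \cite{dFSW} this regularity is proved, also in Hilbert spaces, under convexity or smallness conditions on the data.

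The theory of SDEs with rough coefficients \cite{Fig,LBL,Tre,CJ,Gru} does not apply directly to \eqref{CL}. The drift is of bounded variation, but its divergence may have a singular part. For nearly incompressible BV fields without noise, uniqueness is a theorem of Bianchini and Bonicatto \cite{BB}. The closest result for second order equations is due to Lions and Seeger \cite{LS}. They treat expansive one-sided Lipschitz drifts with a noise coefficient that is constant in space, which covers \eqref{CL} for quadratic $\Ham$ and additive noise. For other Hamiltonians the drift need not be one-sided Lipschitz. Degenerate mean field games are studied in \cite{CGPT,CSS}, where uniqueness for the coupled system is derived from monotonicity of the coupling.

Our starting point is an idea of \'Swi\k{e}ch and Wessels \cite{SW}. They regularize a viscosity solution into classical test functions that solve the equation up to a dominated error which vanishes pointwise, and insert these functions into the Fokker--Planck equation. In Section \ref{sec:HJB} we build such test functions from a solution that is only semiconcave. The error then vanishes at the points where $v$ is differentiable. This yields an exact formula for the excess cost of any trajectory that spends almost all of its time at such points.

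In Section \ref{sec:control} we apply the formula to the trajectories obtained by keeping a control fixed and moving the initial state over a ball of radius $r$. If $v(0,\cdot)$ is twice differentiable at the center and the control is optimal, their mean excess cost is $O(r^2)$. Now suppose that two optimal trajectories are at distance of order $r$. Their displaced families overlap, and on the overlap both drifts are close to the same feedback. Hence the two drifts differ by $O(r)$ in $L^2$. To separate, the trajectories would have to cross infinitely many dyadic scales in finite time, and this bound rules that out. Translation estimates of this kind go back to Evans and Gomes \cite{EG} in weak KAM theory and are used in regularity via duality \cite{San,GM}. The logarithmic functional in the last step is that of Crippa and De Lellis \cite{CDL}, adapted to SDEs in, among other works, \cite{CJ}. Section \ref{sec:FP} deals with \eqref{FP}, Section \ref{sec:ex} contains examples, and Section \ref{sec:MFG} treats mean field games.

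We close with a comparison to \cite{SW}. That paper works in a Hilbert space and assumes that $v(t,\cdot)$ is $C^{1,1}$ in a weak norm. The feedback is then Lipschitz, and the difficulty lies in the linear Fokker--Planck equation. Here $v$ may have kinks, and the difficulty lies in the closed loop equation itself. On the other hand, we compare volumes of balls, so our constants depend on $d$. We do not obtain an infinite dimensional result, and we do not treat controlled noise coefficients.

\section{Notation and Assumptions}\label{sec:not}

We fix $T>0$ and a nonempty compact subset $\Lambda$ of a Euclidean space, and use the following conventions.
\begin{itemize}
\item $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. $B_r(x)$ is the open ball, $B_r=B_r(0)$, and $\fint$ is the average. The letter $C$ denotes constants that depend only on the dimensions, on $T$, and on the constant $K$ below.

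\item A \emph{setup} is a filtered probability space satisfying the usual conditions, with a finite dimensional Wiener process $W$ and an $\mathcal F_0$-measurable $\R^d$-valued variable $\xi$. A \emph{control} is a progressively measurable $\Lambda$-valued process. The value $v(t,x)$ is the infimum of the cost over all setups and controls for the problem started from $x$ at time $t$. We state our results for the initial time $0$; other initial times follow by a shift.

\item A continuous function $\phi$ is $K$-\emph{semiconcave} if $\phi(x+y)+\phi(x-y)-2\phi(x)\le K|y|^2$ for all $x,y$. We use these facts from \cite[Chapters 2 and 3]{CS}. The superdifferential $D^+\phi(x)$ is nonempty and compact, and it is a singleton exactly when $\phi$ is differentiable at $x$. The one-sided derivative in direction $z$ is $\min\{p\cdot z:p\in D^+\phi(x)\}$. The gradient is continuous on the set where it exists. Uniform convergence of $K$-semiconcave functions implies a.e.\ convergence of their gradients. Finally, $\phi$ has a second order Taylor expansion at almost every point (Alexandrov's theorem).
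\end{itemize}

\begin{assumption}\label{ass}
There is a constant $K>0$ with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item The functions $b,f$ on $[0,T]\times\R^d\times\Lambda$, $\sigma$ on $[0,T]\times\R^d$ and $g$ on $\R^d$ are uniformly continuous and bounded by $K$.
\item The functions $b,\sigma$ are differentiable in $x$, and $b,\sigma,D_xb,D_x\sigma$ are $K$-Lipschitz in $x$. The functions $f,g$ are $K$-Lipschitz and $K$-semiconcave in $x$.
\item $\Ham$ is differentiable in $p$, and
\[
|\Ham_p(t,x,p)-\Ham_p(t,y,q)|\le K(1+|p|)|x-y|+K|p-q|.
\]
\end{enumerate}
\end{assumption}

Assumption \ref{ass} is in force throughout. It imposes no lower bound on $a$ or on $\Ham_{pp}$. Under (A1) and (A2), $v$ is the unique bounded uniformly continuous viscosity solution of \eqref{HJB}; see \cite[Chapter V]{FS} and \cite[Chapter 4]{YZ}. The \emph{excess cost} of a control is
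\[
\mathcal E(\xi,\alpha):=J(\xi,\alpha)-\E[v(0,\xi)].
\]
We write $\Phi(t,y)$ for the solution of \eqref{state} with control $\alpha$ and initial state $\xi+y$, so that $X(t)=\Phi(t,0)$. The next proposition gathers standard facts, whose proofs are recalled in Appendix \ref{app}.

\begin{proposition}\label{prop:std}
The following hold in every setup and for every control.
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ has a version such that, almost surely, $\Phi$ and $D_y\Phi$ are continuous and every $\Phi(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^d$. The random variable
\[
N:=\sup_{t\le T,\,|y|\le1}\big(\|D_y\Phi(t,y)\|+\|D_y\Phi(t,y)^{-1}\|\big)
\]
satisfies $\E[N^{2d+2}]\le C$.
\item For all $t\le T$ and $y\in\R^d$,
\begin{gather*}
\E\int_0^t\big[f(s,\Phi(s,y),\alpha(s))+f(s,\Phi(s,-y),\alpha(s))-2f(s,X(s),\alpha(s))\big]\dd s\le C|y|^2,\\
J(\xi+y,\alpha)+J(\xi-y,\alpha)-2J(\xi,\alpha)\le C|y|^2.
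\end{gather*}
\item $v$ is bounded and uniformly continuous, and $v(t,\cdot)$ is $C$-Lipschitz and $C$-semiconcave. The equation in \eqref{HJB} holds in distributions, with $\Tr[aD^2v]$ read as $\sum_{i,j}[\partial_i(a_{ij}\partial_jv)-\partial_ia_{ij}\,\partial_jv]$.
\item The function $t\mapsto\E[v(t,X(t))+\int_0^tf(s,X(s),\alpha(s))\dd s]$ is nondecreasing. In particular, $\mathcal E(\xi,\alpha)\ge0$.
\item There are controls adapted to the augmented filtration of $(\xi,W)$ with arbitrarily small excess cost.
\end{enumerate}
\end{proposition}

Thus a control is optimal if and only if its excess cost is zero. We call a sequence of controls \emph{minimizing} if its excess costs tend to zero.

\begin{definition}\label{def:reg}
For $x\in\R^d$ let
\[
\Theta(x):=\sup_{0<|y|\le1}\frac{\big(2v(0,x)-v(0,x+y)-v(0,x-y)\big)^+}{|y|^2}.
\]
The points of the Borel set $\mathcal R:=\{\Theta<\infty\}$ are called \emph{regular}.
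\end{definition}

By Alexandrov's theorem, almost every point is regular. At a regular point, the derivatives of $v(0,\cdot)$ in opposite directions add up to zero, so $v(0,\cdot)$ is differentiable there.

Let $\mathcal D$ be the Borel set of all $(t,x)$ such that $v(t,\cdot)$ is differentiable at $x$. Each section $\mathcal D_t$ has full Lebesgue measure. We define
\[
\hat b(t,x):=-\Ham_p(t,x,Dv(t,x))\quad\text{on }\mathcal D,\qquad \hat b:=0\quad\text{elsewhere}.
\]

\begin{definition}\label{def:CL}
A continuous adapted process $X$ with $X(0)=\xi$ is a solution of \eqref{CL} if $(t,X(t))\in\mathcal D$ for $\mathrm dt\otimes\Pp$-a.e.\ $(t,\omega)$ and $\mathrm dX=\hat b(t,X)\dd t+\sigma(t,X)\dd W$.
\end{definition}

The first requirement only says that the drift in \eqref{CL} is defined along $X$.

\section{The HJB Equation: Regularization and Verification}\label{sec:HJB}

The following lemma is our counterpart of the approximation lemmas in \cite[Section 3]{SW}. Its proof is a commutator computation in the manner of \cite{DL}; see \cite{MT} for a related lemma on degenerate viscous Hamilton--Jacobi equations.

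\begin{lemma}\label{lem:approx}
There are functions $v_\kappa\in C_b^{1,2}([0,T]\times\R^d)$, $0<\kappa\le1$, with $|v_\kappa-v|\le C\kappa$, $|Dv_\kappa|\le C$ and $D^2v_\kappa\le CI$, such that
\[
R_\kappa:=\partial_tv_\kappa+\tfrac12\Tr[aD^2v_\kappa]-\Ham(t,x,Dv_\kappa)
\]
satisfies $|R_\kappa|\le C$. Moreover, $Dv_\kappa\to Dv$ and $R_\kappa\to0$ at every point of $\mathcal D$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Let $\eta_\kappa$ be a standard mollifier on $\R^d$ supported in $B_\kappa$, and put $v_\kappa(t,\cdot)=\eta_\kappa*v(t,\cdot)$. The first three bounds follow from Proposition \ref{prop:std}(iii). So does the identity
\[
\partial_tv_\kappa=\eta_\kappa*\Ham(t,\cdot,Dv)-\tfrac12\sum_{i,j}\big[\partial_i\eta_\kappa*(a_{ij}\partial_jv)-\eta_\kappa*(\partial_ia_{ij}\,\partial_jv)\big].
\]
Its right-hand side is bounded. It is also continuous, because $a$ and $D_xa$ are continuous and $Dv(s,\cdot)\to Dv(t,\cdot)$ a.e.\ along any sequence $s\to t$. Hence $v_\kappa\in C_b^{1,2}$.

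Omitting the time variable, we have $R_\kappa=R'_\kappa+\frac12R''_\kappa$ with
\begin{gather*}
R'_\kappa(x)=[\eta_\kappa*\Ham(\cdot,Dv)](x)-\Ham(x,Dv_\kappa(x)),\qquad R''_\kappa(x)=\sum_j\int k_j(x,y)\,\partial_jv(y)\dd y,\\
k_j(x,y)=-\sum_i\partial_{y_i}\big[(a_{ij}(x)-a_{ij}(y))\,\eta_\kappa(x-y)\big].
\end{gather*}
Since $a$ is Lipschitz in $x$, we have $|k_j(x,y)|\le C\kappa^{-d}\one_{\{|x-y|\le\kappa\}}$. Both terms are therefore bounded by $C$. Since $\int k_j(x,y)\dd y=0$, for $(t,x)\in\mathcal D$ we also get
\[
|R''_\kappa(x)|\le C\fint_{B_\kappa(x)}|Dv(y)-Dv(x)|\dd y.
\]
At such a point, $Dv(y)\to Dv(x)$ as $y\to x$ within $\mathcal D_t$. Thus $Dv_\kappa(x)\to Dv(x)$, and both $R'_\kappa(x)$ and $R''_\kappa(x)$ tend to zero.
\end{proof}

We measure the failure of $\alpha\in\Lambda$ to attain the maximum in $\Ham$ by
\[
\Gamma(t,x,p,\alpha):=f(t,x,\alpha)+b(t,x,\alpha)\cdot p+\Ham(t,x,p).
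\]

\begin{lemma}\label{lem:gap}
For all arguments, $\Gamma(t,x,p,\alpha)\ge\frac1{2K}|b(t,x,\alpha)+\Ham_p(t,x,p)|^2$.
\end{lemma}

\begin{proof}
Fix $(t,x,\alpha)$. By the definition of $\Ham$ and (A3), every $z\in\R^d$ satisfies
\[
-b\cdot(p+z)-f\le\Ham(p+z)\le\Ham(p)+\Ham_p(p)\cdot z+\tfrac K2|z|^2.
\]
Choose $z=-(b+\Ham_p(p))/K$.
\end{proof}

Let $\hat\alpha(t,x,p)$ be a Borel selection of the maximizers in $\Ham$. Then $\Gamma$ vanishes at $\hat\alpha$, so $b(t,x,\hat\alpha(t,x,p))=-\Ham_p(t,x,p)$. In particular, $|\Ham_p|\le K$.

\begin{proposition}\label{prop:ver}
If the state $X$ of a control $\alpha$ satisfies $(t,X(t))\in\mathcal D$ for a.e.\ $(t,\omega)$, then
\begin{equation}\label{ver}
\mathcal E(\xi,\alpha)=\E\int_0^T\Gamma(t,X,Dv(t,X),\alpha)\dd t\ge\frac1{2K}\,\E\int_0^T|b(t,X,\alpha)-\hat b(t,X)|^2\dd t.
\end{equation}
In particular, every solution of \eqref{CL} is the state of an optimal control.
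\end{proposition}

\begin{proof}
For any control, It\^o's formula for $v_\kappa$ gives
\begin{equation}\label{ito}
\E\left[v_\kappa(T,X(T))+\int_0^Tf(t,X,\alpha)\dd t-v_\kappa(0,\xi)\right]=\E\int_0^T\big[\Gamma(t,X,Dv_\kappa(t,X),\alpha)+R_\kappa(t,X)\big]\dd t.
\end{equation}
Let $\kappa\to0$. Lemma \ref{lem:approx} and dominated convergence yield the equality in \eqref{ver}, and Lemma \ref{lem:gap} yields the inequality. A solution of \eqref{CL} is the state of the control $\hat\alpha(t,X,Dv(t,X))$, extended arbitrarily off $\mathcal D$. For this control $\Gamma=0$ a.e.
\end{proof}

For the converse we need to know that differentiability propagates along optimal trajectories, as it does in the deterministic theory \cite{CS}.

\begin{proposition}\label{prop:diff}
Suppose that $\xi\in\mathcal D_0$ a.s.\ and that $\alpha$ is optimal. Then $X(t)\in\mathcal D_t$ a.s.\ for every $t\in[0,T]$, and $X$ solves \eqref{CL}.
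\end{proposition}

\begin{proof}
The function in Proposition \ref{prop:std}(iv) is constant for the initial state $\xi$, by optimality. For the initial states $\xi\pm y$ it is nondecreasing. Together with Proposition \ref{prop:std}(ii), this gives
\begin{multline*}
\E\big[v(t,\Phi(t,y))+v(t,\Phi(t,-y))-2v(t,X(t))\big]\\
\ge\E\big[v(0,\xi+y)+v(0,\xi-y)-2v(0,\xi)\big]-C|y|^2.
\end{multline*}
Take $y=re_i$, where $e_1,\dots,e_d$ is the standard basis. Divide by $r$ and let $r\downarrow0$. The difference quotients are dominated by $C(1+N)$, and the right-hand side tends to zero. With $\zeta_i=D_y\Phi(t,0)e_i$ and $S=D^+v(t,X(t))$, the superdifferential in $x$, we obtain
\[
\E\Big[\min_{p\in S}p\cdot\zeta_i-\max_{p\in S}p\cdot\zeta_i\Big]\ge0.
\]
Hence, almost surely, each function $p\mapsto p\cdot\zeta_i$ is constant on $S$. The $\zeta_i$ form a basis, so $S$ is a singleton and $X(t)\in\mathcal D_t$. Now \eqref{ver} applies and shows that $b(t,X,\alpha)=\hat b(t,X)$ a.e.
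\end{proof}

\section{The Control Problem: Optimal Trajectories}\label{sec:control}

\subsection{Uniqueness and Stability}

In this subsection we fix two initial states $\xi,\tilde\xi$ and two controls $\alpha,\tilde\alpha$ on the same filtered space, with the same $W$. Objects associated with the second pair carry a tilde. We assume that for some $\delta>0$,
\begin{equation}\label{near}
\mathcal E(\xi,\alpha)\le\delta^2,\qquad\mathcal E(\tilde\xi,\tilde\alpha)\le\delta^2,\qquad\theta:=1+\E[\Theta(\xi)]+\E[\Theta(\tilde\xi)]<\infty.
\end{equation}
We write
\[
Z=X-\tilde X,\qquad\beta(t)=b(t,X(t),\alpha(t)),\qquad\Omega_M=\{N\le M,\ \tilde N\le M\}\quad(M\ge1).
\]
By Proposition \ref{prop:std}(i),
\begin{equation}\label{OM}
\Pp(\Omega_M^c)\le CM^{-(2d+2)}.
\end{equation}
The next lemma is the core of the paper. It takes the place of Lipschitz continuity of the feedback.

\begin{lemma}\label{lem:key}
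Under \eqref{near}, for all $M\ge1$ and $\rho>0$,
\begin{equation}\label{key}
\E\left[\one_{\Omega_M}\int_0^T\one_{\{|Z(t)|\le\rho\}}|\beta(t)-\tilde\beta(t)|^2\dd t\right]\le CM^{2d+2}(\delta^2+\theta\rho^2).
\end{equation}
\end{lemma}

\begin{proof}
If $\rho>1/(2M)$, the claim follows from $|\beta-\tilde\beta|\le2K\le4KM\rho$. We may therefore assume that $r:=2M\rho\le1$.

\textbf{Step 1:} We show that the displaced trajectories nearly follow the feedback. Set
\[
\mathcal G(t):=\fint_{B_r}\big|b(t,\Phi(t,y),\alpha(t))-\hat b(t,\Phi(t,y))\big|^2\dd y.
\]
Each $\Phi(t,\cdot)$ is a diffeomorphism and $\mathcal D_t^c$ is a null set. By Fubini's theorem, for a.e.\ $y$ we have $(t,\Phi(t,y))\in\mathcal D$ for a.e.\ $(t,\omega)$. We can thus apply \eqref{ver} with initial state $\xi+y$ and average over $y$:
\[
\frac1{2K}\,\E\int_0^T\mathcal G(t)\dd t\le\fint_{B_r}\big(J(\xi+y,\alpha)-\E[v(0,\xi+y)]\big)\dd y.
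\]
The ball is symmetric, so Proposition \ref{prop:std}(ii) and Definition \ref{def:reg} give
\[
\fint_{B_r}J(\xi+y,\alpha)\dd y\le J(\xi,\alpha)+Cr^2,\qquad\fint_{B_r}v(0,\xi+y)\dd y\ge v(0,\xi)-\tfrac12\Theta(\xi)r^2.
\]
The same reasoning applies to the second pair, and we obtain
\begin{equation}\label{G}
\E\int_0^T\big(\mathcal G(t)+\tilde{\mathcal G}(t)\big)\dd t\le C(\delta^2+\theta r^2).
\end{equation}

\textbf{Step 2:} We show that the two displaced families overlap. Fix $\omega\in\Omega_M$ and $t\le T$. For $z\in B_{2\rho}(X(t))$, consider the preimage under $\Phi(t,\cdot)$ of the segment from $X(t)$ to $z$, parametrized by $[0,1]$. This curve starts at $0$. As long as it stays in the unit ball, its speed is at most $M|z-X(t)|<r$. It therefore never leaves $B_r$, which proves that
\[
B_{2\rho}(X(t))\subset\Phi(t,B_r).
\]
The Jacobian of $\Phi(t,\cdot)$ is at most $M^d$ on $B_r$. A change of variables gives
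\begin{equation}\label{change}
\int_{B_{2\rho}(X(t))}|b(t,z,\alpha(t))-\hat b(t,z)|^2\dd z\le M^d\,|B_r|\,\mathcal G(t),
\end{equation}
and likewise for the second pair.

Suppose now that $|Z(t)|\le\rho$. Then $B_\rho(X(t))$ is contained in both $B_{2\rho}(X(t))$ and $B_{2\rho}(\tilde X(t))$. For $z\in B_\rho(X(t))$, the Lipschitz continuity of $b$ implies
\[
|\beta(t)-\tilde\beta(t)|\le3K\rho+|b(t,z,\alpha(t))-\hat b(t,z)|+|b(t,z,\tilde\alpha(t))-\hat b(t,z)|.
\]
We square, average over $z$, and use \eqref{change} with $|B_r|=(2M)^d|B_\rho|$. This yields
\[
|\beta(t)-\tilde\beta(t)|^2\le27K^2\rho^2+3\cdot2^dM^{2d}\big(\mathcal G(t)+\tilde{\mathcal G}(t)\big).
\]
Integrating and inserting \eqref{G} with $r=2M\rho$ proves \eqref{key}.
\end{proof}

\begin{theorem}\label{th:stab}
Assume \eqref{near}, and let $|\xi-\tilde\xi|\le\delta$ a.s. Then for every integer $n\ge1$,
\[
\Pp\Big(\sup_{t\le T}|X(t)-\tilde X(t)|\ge2^n\delta\Big)\le\frac{C\theta}{\sqrt n}.
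\]
\end{theorem}

\begin{proof}
Since $|\sigma(t,X)-\sigma(t,\tilde X)|\le K|Z|$, It\^o's formula gives
\[
\log\frac{\delta^2+|Z(t)|^2}{\delta^2+|Z(0)|^2}\le\int_0^t\frac{2|Z|\,|\beta-\tilde\beta|}{\delta^2+|Z|^2}\dd s+K^2T+Y(t),
\]
where $Y$ is a continuous martingale with $Y(0)=0$ and $\langle Y\rangle_T\le4K^2T$. Let $\tau$ be the first time at which $|Z|\ge2^n\delta$. On $\{\tau\le T\}$, the left-hand side at $t=\tau$ is at least $\log((1+4^n)/2)\ge n\log2$.

Put $\rho_k=2^k\delta$ and split $[0,\tau\wedge T)$ into the disjoint sets
\[
I_0=\{s:|Z(s)|\le\rho_0\},\qquad I_k=\{s:\rho_{k-1}<|Z(s)|\le\rho_k\},\quad1\le k\le n.
\]
On $I_k$ we have $2|Z|/(\delta^2+|Z|^2)\le4/\rho_k$. The lengths of the $I_k$ add up to at most $T$, so the Cauchy--Schwarz inequality gives
\[
\int_0^{\tau\wedge T}\frac{2|Z|\,|\beta-\tilde\beta|}{\delta^2+|Z|^2}\dd s\le4\sqrt{TQ},\qquad Q:=\sum_{k=0}^n\rho_k^{-2}\int_{I_k}|\beta-\tilde\beta|^2\dd s.
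\]
Consequently,
\[
n^2\one_{\{\tau\le T\}}\le C\Big(Q+1+\sup_{t\le T}|Y(t)|^2\Big).
\]
Lemma \ref{lem:key}, applied with each $\rho_k\ge\delta$, shows that $\E[\one_{\Omega_M}Q]\le CM^{2d+2}\theta(n+1)$. Using \eqref{OM} and Doob's inequality, we arrive at
\[
\Pp(\tau\le T)\le CM^{-(2d+2)}+\frac{C\theta M^{2d+2}}n.
\]
The choice $M^{2d+2}=\sqrt n$ finishes the proof.
\end{proof}

\subsection{Existence}

Theorem \ref{th:stab} makes minimizing sequences converge on the given probability space. No weak compactness argument is therefore needed.

\begin{lemma}\label{lem:cauchy}
Let $\xi\in\mathcal R$ a.s., and let $(\alpha^j)$ be a minimizing sequence with states $X^j$ and drifts $\beta^j$. Then $(X^j)$ is Cauchy in probability in $C([0,T];\R^d)$, and $(\beta^j)$ is Cauchy in $L^2(\mathrm dt\otimes\Pp)$.
\end{lemma}

\begin{proof}
The event $A_L=\{\Theta(\xi)\le L\}$ belongs to $\mathcal F_0$. Conditioning on $A_L$ or on its complement again gives a setup, provided the event has positive probability. Excess costs are nonnegative in both. Hence the excess cost under $\Pp(\cdot\,|A_L)$ is at most $\mathcal E(\xi,\alpha^j)/\Pp(A_L)$. Since $\Pp(A_L)\to1$ and the drifts are bounded, we may assume that $\Theta(\xi)$ is bounded.

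For any $\delta>0$, condition \eqref{near} holds for the pair $\alpha^i,\alpha^j$ once $i$ and $j$ are large. The first claim follows from Theorem \ref{th:stab}, choosing first $n$ large and then $\delta$ small. By the first claim, \eqref{OM} and \eqref{key},
\[
\limsup_{i,j\to\infty}\E\int_0^T|\beta^i-\beta^j|^2\dd t\le CM^{2d+2}\theta\rho^2+CM^{-(2d+2)}
\]
for all $\rho>0$ and $M\ge1$. Let $\rho\to0$ and then $M\to\infty$.
\end{proof}

We can now prove our main result. It applies to almost every deterministic initial state, and to every $\xi$ with an absolutely continuous law.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold, and consider any setup with $\xi\in\mathcal R$ a.s.
\begin{enumerate}[label=(\roman*)]
\item There is an optimal control adapted to the augmented filtration of $(\xi,W)$.
\item All optimal controls have the same state $X^*$, up to indistinguishability. The law of $X^*$ depends only on the law of $\xi$.
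\item $X^*$ is the unique solution of \eqref{CL}.
\item The states of every minimizing sequence converge to $X^*$ uniformly on $[0,T]$, in probability.
\end{enumerate}
If the maximizer in $\Ham$ is always unique, then the optimal control is unique as well and equals $\hat\alpha(t,X^*(t),Dv(t,X^*(t)))$ a.e.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:std}(v), there is a minimizing sequence adapted to $(\xi,W)$. By Lemma \ref{lem:cauchy}, along a subsequence $X^j\to X^*$ uniformly a.s.\ and $\beta^j\to\beta$ a.e. The limits satisfy $\mathrm dX^*=\beta\dd t+\sigma(t,X^*)\dd W$. Since $\Lambda$ is compact and $b,f$ are continuous, the set
\[
\Big\{u\in\Lambda:\ b(t,X^*(t),u)=\beta(t),\ \ f(t,X^*(t),u)\le\liminf_jf(t,X^j(t),\alpha^j(t))\Big\}
\]
is nonempty and compact for a.e.\ $(t,\omega)$. A progressively measurable selection $\alpha$ of it has state $X^*$. By Fatou's lemma, $J(\xi,\alpha)\le\liminf_jJ(\xi,\alpha^j)$, so $\alpha$ is optimal.

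(ii) and (iv) Interlace any minimizing sequence with the constant sequence $\alpha,\alpha,\dots$ and apply Lemma \ref{lem:cauchy}. This proves (iv). Taking the minimizing sequence constant proves the first part of (ii). For the second part, carry out the construction of (i) on the canonical space of $(\xi,W)$. It gives a control and a state that are nonanticipative functions of $(\xi,W)$. In every setup with the same initial law, these functions define an optimal control and its state. That state is $X^*$ by the first part.

(iii) Since $\mathcal R\subset\mathcal D_0$, Proposition \ref{prop:diff} shows that $X^*$ solves \eqref{CL}. Any other solution is an optimal state by Proposition \ref{prop:ver}, so it equals $X^*$.

Finally, \eqref{ver} forces $\Gamma=0$ a.e.\ along an optimal control, which gives the last assertion.
\end{proof}

\begin{remark}
The theorem identifies the vanishing viscosity limit. Add $\sqrt\nu\dd W'$ to \eqref{state}, with an independent Wiener process $W'$, and let $\alpha^\nu$ be optimal for the new problem, with state $X^\nu$. Removing the added noise changes every state by $O(\sqrt\nu)$ in $L^2$, uniformly in time, and every cost by $O(\sqrt\nu)$. Hence $\mathcal E(x,\alpha^\nu)\le C\sqrt\nu$. For $x\in\mathcal R$, Theorem \ref{th:stab} shows that $\nu^{-1/4}\sup_t|X^\nu(t)-X^*(t)|$ is bounded in probability as $\nu\to0$.
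\end{remark}

\section{The Fokker--Planck Equation: Existence and Uniqueness}\label{sec:FP}

\begin{definition}\label{def:FP}
A narrowly continuous family $(m(t))_{t\le T}$ of probability measures is a weak solution of \eqref{FP} if $m(t)(\mathcal D_t)=1$ for a.e.\ $t$ and
\[
\int\varphi\dd m(t)=\int\varphi\dd m_0+\int_0^t\!\!\int\Big(\tfrac12\Tr[aD^2\varphi]+\hat b\cdot D\varphi\Big)\dd m(s)\dd s
\]
for all $t\le T$ and $\varphi\in C_c^\infty(\R^d)$.
\end{definition}

This class contains every distributional solution made of probability densities. No bound on the densities is imposed.

\begin{theorem}\label{th:FP}
Let Assumption \ref{ass} hold and let $m_0$ be a probability measure with $m_0(\mathcal R)=1$. Then \eqref{FP} has exactly one weak solution, namely the law of $X^*(t)$ when $\xi$ has law $m_0$. If $m_0$ is absolutely continuous, so is every $m(t)$. If $m_0$ has a bounded density, then $\|m(t)\|_\infty\le C\|m_0\|_\infty$.
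\end{theorem}

\begin{proof}
\textbf{Step 1:} The laws of $X^*(t)$ form a weak solution by Theorem \ref{th:main}(iii) and It\^o's formula. For uniqueness we use the superposition principle \cite[Theorem 2.6]{Fig}; see also \cite{Tre}. It states that a narrowly continuous probability solution of a Fokker--Planck equation with bounded Borel coefficients is the family of marginals of a solution of the corresponding martingale problem. Given a weak solution $m$, there is thus a setup carrying a process $X$ with marginals $m(t)$ and
\[
\mathrm dX=\hat b(t,X)\dd t+\sigma(t,X)\dd W.
\]
Since $m(t)(\mathcal D_t)=1$ for a.e.\ $t$, this process solves \eqref{CL}. By Theorem \ref{th:main}(ii) and (iii), its law is determined by $m_0$.

\textbf{Step 2:} Let $m_0$ have a bounded density. The field $b_\kappa=-\Ham_p(t,x,Dv_\kappa)$ is bounded and Lipschitz in $x$. If $\Ham$ is smooth, then
\[
\dv b_\kappa=-\Tr\Ham_{px}-\Tr[\Ham_{pp}D^2v_\kappa]\ge-C,
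\]
by (A3), $0\le\Ham_{pp}\le KI$ and Lemma \ref{lem:approx}. Mollifying $\Ham$ in $(x,p)$ gives the same bound in general.

Let $X^\kappa$ solve $\mathrm dX^\kappa=b_\kappa(t,X^\kappa)\dd t+\sigma(t,X^\kappa)\dd W$ with $X^\kappa(0)=\xi$. In nondivergence form, its Fokker--Planck equation has the zeroth order coefficient $\frac12\sum_{i,j}\partial_{ij}a_{ij}-\dv b_\kappa\le C$. Hence $X^\kappa(t)$ has a density bounded by $C\|m_0\|_\infty$. Indeed, for smooth and uniformly elliptic approximations of the coefficients this is the maximum principle, and the bound passes to the limit by the stability of SDEs with Lipschitz coefficients.

The process $X^\kappa$ is the state of $\alpha^\kappa=\hat\alpha(t,X^\kappa,Dv_\kappa(t,X^\kappa))$. For this control the term $\Gamma$ in \eqref{ito} vanishes, so
\[
\mathcal E(\xi,\alpha^\kappa)\le C\kappa+\E\int_0^T|R_\kappa(t,X^\kappa(t))|\dd t.
\]
The laws of $X^\kappa(t)$ are tight and have uniformly bounded densities, while $R_\kappa$ is bounded and tends to zero a.e. The right-hand side therefore tends to zero. By Theorem \ref{th:main}(iv), $X^\kappa\to X^*$ in probability, and $m(t)$ inherits the density bound.

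\textbf{Step 3:} If $m_0$ has an unbounded density $\mu_0$, condition on $\{\mu_0(\xi)\le L\}$. The process $X^*$ still solves \eqref{CL}, so its conditional laws are absolutely continuous by Step 2. Now let $L\to\infty$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Control-affine systems]
Let $\Lambda$ be convex and $b=b_0(t,x)+b_1(t,x)\alpha$, with $b_1$ bounded and Lipschitz in $x$, and let (A1) and (A2) hold. Suppose that $f$ is uniformly strongly convex in $\alpha$ and that $D_\alpha f$ is Lipschitz in $x$. Then the maximizer $\hat\alpha$ is unique. Comparing the variational inequalities that characterize it gives
\[
|\hat\alpha(t,x,p)-\hat\alpha(t,y,q)|\le c\big((1+|p|)|x-y|+|p-q|\big)
\]
for some constant $c$. Since $\Ham_p=-b(t,x,\hat\alpha)$, condition (A3) holds. The ranks of $b_1$ and $\sigma$ may vary, and their ranges need not be related.

For $b=\alpha$ and $f=\frac12|\alpha|^2+V(t,x)$, the Lipschitz bound on $v$ does not depend on $\Lambda$. Taking for $\Lambda$ a large ball, we see that $\mathrm dX=-Dv(t,X)\dd t+\sigma(t,X)\dd W$ has a unique strong solution, in the sense of Definition \ref{def:CL}, for almost every initial state.
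\end{example}

\begin{example}[Exceptional states occur]
Let $d=1$, $\Lambda=[-1,1]$, $T\ge2$, and
\[
\mathrm dX=\alpha\dd t+\sin X\dd W,\qquad f=\tfrac12\alpha^2+\cos x,\qquad g=0.
\]
The reflection $(X,\alpha)\mapsto(-X,-\alpha)$ preserves the dynamics and the cost. If there were exactly one optimal trajectory starting from $0$, it would therefore vanish identically, and $v(0,0)=T$.

Let $X^c$ be the state of the constant control $c$. As $c\downarrow0$, $X^c/c$ converges in probability to the solution of $\mathrm dU=\mathrm dt+U\dd W$, $U(0)=0$, and $\E[U(t)^2]\ge t^2$. By Fatou's lemma,
\[
\limsup_{c\downarrow0}\frac{J(0,c)-T}{c^2}\le\frac T2-\frac{T^3}6<0,
\]
so $v(0,0)<T$. Thus the conclusion of Theorem \ref{th:main} fails at the origin. In particular, $0\notin\mathcal R$ and $v(0,\cdot)\notin C^{1,1}$, although the data are smooth.
\end{example}

\begin{example}[The rate and the role of (A3)]
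Let $d=1$, $\Lambda=[-1,1]$, $b=\alpha$ and $\sigma=g=0$. For $f=\frac12\alpha^2$, the constant control $c$ has excess cost $c^2T/2$ and ends at distance $|c|T$ from the optimal trajectory. So the square root relation between distance and excess cost in Theorem \ref{th:stab} is sharp. For $f=0$ we have $\Ham=|p|$, and every control is optimal from every state. So (A3) cannot be dropped.
\end{example}

\section{Application to Mean Field Games}\label{sec:MFG}

Let $\mathcal P$ be the set of probability measures on $\R^d$ with the bounded Lipschitz distance $\mathbf d$. Let $F,G:\R^d\times\mathcal P\to\R$ be bounded and uniformly continuous, and Lipschitz and semiconcave in $x$ uniformly in the measure. We couple \eqref{FP} with
\begin{equation}\label{MFG}
\partial_tv+\tfrac12\Tr[aD^2v]-\Ham(t,x,Dv)+F(x,m(t))=0,\qquad v(T,\cdot)=G(\cdot,m(T)).
\end{equation}
A solution is a pair $(v,m)$ in which $v$ is the bounded uniformly continuous viscosity solution of \eqref{MFG} and $m$ is a weak solution of \eqref{FP} for this $v$.

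\begin{theorem}\label{th:MFG}
Let $b,\sigma,f$ satisfy Assumption \ref{ass} and let $m_0\in\mathcal P$ be absolutely continuous. Then the system \eqref{MFG}, \eqref{FP} has a solution. The solution is unique if
\begin{equation}\label{mono}
\int[F(x,\mu)-F(x,\mu')]\,(\mu-\mu')(\mathrm dx)\ge0,\qquad\int[G(x,\mu)-G(x,\mu')]\,(\mu-\mu')(\mathrm dx)\ge0
\end{equation}
for all $\mu,\mu'\in\mathcal P$.
\end{theorem}

\begin{proof}
Fix a setup in which $\xi$ has law $m_0$. For $m\in C([0,T];\mathcal P)$, let $J_m(\alpha)$ be the cost \eqref{cost} with running cost $f+F(\cdot,m(t))$ and terminal cost $G(\cdot,m(T))$. These data satisfy Assumption \ref{ass} with the same $\Ham_p$. Their regular set depends on $m$, but it always has full $m_0$-measure. Let $\Psi(m)$ be the family of laws of the optimal state. By Theorem \ref{th:FP}, solutions of the system correspond exactly to fixed points of $\Psi$.

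\emph{Existence.} Since $b$ and $\sigma$ are bounded, $\Psi$ takes values in the set $\mathcal C$ of curves satisfying
\[
\mathbf d(m(t),m(s))\le C|t-s|^{1/2},\qquad m(t)(\{|x|>2R\})\le m_0(\{|x|>R\})+C/R
\]
for all $s,t\le T$ and $R>0$. This set is convex, and it is compact by the Prokhorov and Arzel\`a--Ascoli theorems. If $m^j\to m$ in $\mathcal C$, then $J_{m^j}\to J_m$ uniformly over controls. Optimal controls for $J_{m^j}$ thus form a minimizing sequence for $J_m$, and $\Psi(m^j)\to\Psi(m)$ by Theorem \ref{th:main}(iv). Schauder's theorem provides a fixed point.

\emph{Uniqueness.} We use the computation of Lasry and Lions \cite{LL}. Let $m^1,m^2$ be fixed points, with optimal controls $\alpha^1,\alpha^2$. Then
\begin{align*}
&\big[J_{m^1}(\alpha^2)-J_{m^1}(\alpha^1)\big]+\big[J_{m^2}(\alpha^1)-J_{m^2}(\alpha^2)\big]\\
&\qquad=-\int_0^T\!\!\int\big[F(x,m^1(t))-F(x,m^2(t))\big]\,(m^1-m^2)(t,\mathrm dx)\dd t\\
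&\qquad\quad-\int\big[G(x,m^1(T))-G(x,m^2(T))\big]\,(m^1-m^2)(T,\mathrm dx).
\end{align*}
Both brackets on the left are nonnegative, and the right-hand side is nonpositive by \eqref{mono}. Hence $\alpha^2$ is also optimal for $J_{m^1}$. By Theorem \ref{th:main}(ii), the two controls have the same state. Therefore $m^1=m^2$, and the value functions agree.
\end{proof}

No strictness is required in \eqref{mono}. The theorem thus covers, for instance, monotone couplings that see only finitely many averages of the population.

\appendix

\section{Standard Properties of the Control Problem}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:std}]
(i) An It\^o equation whose adapted coefficients are uniformly bounded in $C^{1,1}$ generates a flow of $C^1$ diffeomorphisms \cite[Theorem 4.6.5]{Kun}. The matrix $D_y\Phi$ and its inverse solve linear SDEs whose coefficients are bounded and depend on $\Phi$ in a Lipschitz way. Let $\Xi$ be either of the two matrices. For $q\ge2$, the Burkholder--Davis--Gundy and Gronwall inequalities give
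\begin{equation}\label{flow}
\E\sup_{t\le T}|\Xi(t,y)|^q\le C_q,\qquad\E\sup_{t\le T}|\Xi(t,y)-\Xi(t,y')|^q\le C_q|y-y'|^q,
\end{equation}
with $C_q$ independent of the setup and the control. Kolmogorov's continuity criterion with $q=2d+2$ gives the bound on $N$.

(ii) A $K$-Lipschitz and $K$-semiconcave function $\phi$ satisfies
\[
\phi(z)+\phi(z')-2\phi(x)\le\tfrac K4|z-z'|^2+K|z+z'-2x|.
\]
Take $z=\Phi(s,y)$, $z'=\Phi(s,-y)$ and $x=X(s)$. By \eqref{flow}, both terms on the right have expectation at most $C|y|^2$. Apply this to $f$ and $g$.

(iii) and (iv) By \eqref{flow} and (ii), the cost of a fixed control is Lipschitz and semiconcave in the initial state, with uniform constants. The infimum $v(t,\cdot)$ inherits both properties.

Mollify $b,\sigma,f,g$ in $(t,x)$ at scale $1/j$, and add $j^{-1}\dd W'$ to the state equation, where $W'$ is an independent $d$-dimensional Wiener process. States and costs converge as $j\to\infty$, uniformly over setups, initial data and controls. Hence the value functions $v^j$ converge uniformly to $v$. They are uniformly Lipschitz and semiconcave in $x$, so $Dv^j\to Dv$ a.e.\ and boundedly.

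For a compact control set, smooth bounded data and uniformly elliptic noise, the value function is a $C_b^{1,2}$ solution of its HJB equation \cite[Sections IV.3 and IV.4]{FS}. This applies to $v^j$, so in particular $v$ is uniformly continuous. Passing to the limit in the divergence form of the equation for $v^j$ proves the last claim of (iii). It\^o's formula gives (iv) for $v^j$, and (iv) for $v$ follows in the limit.

(v) For smooth data and a deterministic initial state, the infimum of the cost is the same in every setup \cite[Theorem IV.7.1]{FS}, including the one generated by $W$. This extends to our data by uniform approximation. For random $\xi$, partition $\R^d$ into small cubes. On the event that $\xi$ lies in a given cube, use a $W$-adapted control that is nearly optimal for its center. The cost and $v(0,\cdot)$ are Lipschitz in the initial state, so the resulting excess cost is as small as we wish.
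\end{proof}

\end{document}
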